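# The Boundary of Axiomatizability for Logics of Knowledge and Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Logics of knowledge and linear time are classified according to whether they can be axiomatized. A logic is specified by saying which agents have perfect recall, which do not learn, which know the local states of which others, and which sets of agents have operators for distributed and for common knowledge. For synchronous systems, a simple combinatorial condition settles every such choice. If the condition holds, the natural axioms are complete and validity is decidable. If it fails, validity is $\Pi^1_1$-complete. A stricter condition does the same for asynchronous systems in which an arbitrary set of otherwise unrelated agents has perfect recall. In particular, common knowledge can be axiomatized together with perfect recall for one agent. When all agents have perfect recall, distributed knowledge rules out an axiomatization for three agents in synchronous systems, and for two in asynchronous ones.

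## 1 Introduction

Many arguments about distributed protocols concern how the knowledge of agents, and of groups of agents, develops over time [FHMV95]. Whether a proof system can capture all such arguments depends on what is assumed about the agents. Halpern and Vardi [HV89] sorted the resulting logics by four assumptions: perfect recall, no learning, synchrony, and a unique initial state. They showed that many of these logics are too complex to be axiomatized. Halpern, van der Meyden and Vardi [HMV04] then gave complete axiomatizations for the other linear time logics in that classification.

In that work all agents satisfy the same assumptions, no agent is assumed to be better informed than another, and distributed knowledge is absent. Its main obstacle to axiomatization is common knowledge combined with perfect recall or no learning. We remove these restrictions and locate the obstacle exactly. It is a finite configuration that we call a *fork*, in which two independent, lasting ways of relating runs can be alternated without leaving the range of a single knowledge operator. A logic without a fork is decidable, and the natural axioms are complete for it. A logic with a fork is $\Pi^1_1$-complete.

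Common knowledge is neither necessary nor sufficient for a fork:

- If only one agent has perfect recall, then common and distributed knowledge for all sets of agents can be axiomatized, with or without synchrony.
- If all agents have perfect recall and the system is synchronous, then distributed knowledge can be axiomatized exactly when any two of the groups mentioned are nested or disjoint.
- Without synchrony, the distributed knowledge of two agents with perfect recall cannot be axiomatized, even for formulas in which no knowledge operators are nested.

The results of [HMV04] have been extended to branching time [MW03], to past operators [FMR05], and to monodic first-order languages [BL12]. Goranko and Shkatov [GS09] give a decision procedure for common and distributed knowledge with linear time, but without perfect recall or no learning. Guelev, Dima and Enea [GDE11] study distributed knowledge with perfect recall in a fragment of a strategic, branching time logic; we do not use or re-examine their results. Guelev [Gue13] points out that the available work on temporal logics of knowledge does not cover distributed knowledge with perfect recall. The name "fork" is borrowed from Finkbeiner and Schewe [FS05], who use a different condition to classify distributed synthesis problems.

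Several ingredients of our proofs come from earlier work. Stratifying a model by depth of knowledge is the method of [Mey94, HMV04]. Tree-like models are the usual way to handle distributed knowledge; see, for example, [FHV92]. The synchronous lower bound develops the idea of [HV89] of laying runs side by side to form a grid. One of the asynchronous lower bounds is related to Tripakis's undecidability proof for decentralized observation [Tri04].

Section 2 defines the logics and the forks. Section 3 presents the axioms and states the theorems. Section 4 sets up the finite structures on which the completeness proofs rest, and Section 5 turns them into systems. Section 6 proves the lower bounds. Section 7 treats assumptions that hold throughout a system, and Section 8 lists the cases left open.

## 2 The Formal Model: Systems, Architectures and Forks

We use the semantic framework of [HMV04]. A *run* $r$ for $m$ agents assigns to each time $n\in\mathbb N$ a global state $(r_e(n),r_1(n),\dots,r_m(n))$, consisting of a state of the environment and a local state for each agent. A pair $(r,n)$ is a *point*. A *system* is a set of runs together with a truth assignment to the primitive propositions at each point.

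Write $(r,n)\sim_i(r',n')$ if $r_i(n)=r'_i(n')$, and put $\sim_G\;=\bigcap_{i\in G}\sim_i$. The *$H$-component* of a point is the set of points reachable from it by the relations $\sim_i$ with $i\in H$. At a point $(r,n)$:

- $D_G\varphi$ (distributed knowledge) holds if $\varphi$ holds at all points $(r',n')\sim_G(r,n)$;
- $C_H\varphi$ (common knowledge) holds if $\varphi$ holds throughout the $H$-component of $(r,n)$;
- $\bigcirc\varphi$ holds if $\varphi$ holds at $(r,n+1)$;
- $\varphi\,U\,\psi$ holds if, for some $n'\ge n$, $\psi$ holds at $(r,n')$ and $\varphi$ holds at $(r,k)$ for $n\le k<n'$.

The operators $\Diamond$ and $\Box$ are defined from $U$ as usual, and $L_G$ abbreviates $\neg D_G\neg$.

The *past sequence* of agent $i$ at $(r,n)$ is $r_i(0),\dots,r_i(n)$ with consecutive repetitions removed. Its *future sequence* is obtained in the same way from $r_i(n),r_i(n+1),\dots$. Agent $i$ has *perfect recall* if $\sim_i$-related points have the same past sequence. It *does not learn* if they have the same future sequence. A system is *synchronous* if $(r,n)\sim_i(r',n')$ always implies $n=n'$. It has a *unique initial state* if all runs agree at time 0. Imposing a subset of these four assumptions on all agents gives the sixteen classes of [HMV04], written $\mathcal C_m$ with superscripts among $pr$, $nl$, $sync$ and $uis$.

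We now let the assumptions vary from agent to agent.

**Definition 2.1.** An *architecture* is a tuple $A=(\preceq,P,N,\mathcal G,\mathcal H)$, where:

- $\preceq$ is a partial order on the agents, and ${\downarrow}X$ denotes the downward closure of $X$;
- $P$ and $N$ are sets of agents;
- $\mathcal G$ is a family of nonempty downward closed sets, called *groups*, that includes every ${\downarrow}\{i\}$;
- $\mathcal H$ is a family of nonempty sets of agents that includes every singleton.

The language $\mathcal L_A$ has the Boolean and temporal operators, $D_G$ for $G\in\mathcal G$, and $C_H$ for $H\in\mathcal H$. The class $\mathcal C_A$ consists of the systems in which the agents in $P$ have perfect recall, the agents in $N$ do not learn, and $\sim_j\;\subseteq\;\sim_i$ whenever $i\preceq j$. Its synchronous members form the class $\mathcal C_A^{sync}$. We call $A$ *unordered* if $\preceq$ is equality.

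Thus $i\preceq j$ says that $j$ knows the local state of $i$. Since $\sim_X\;=\;\sim_{{\downarrow}X}$, nothing is lost by taking groups to be downward closed. Individual knowledge $K_i$ is $D_{{\downarrow}\{i\}}$, and $L_i$ is its dual. The operator $C_{\{i\}}$ also has the meaning of $K_i$; it is included to make the statements uniform.

For a group $G$, put
$$G^-={\downarrow}(G\cap P),\qquad G^+={\downarrow}(G\cap N).$$
In a system in $\mathcal C^{sync}_A$, if $(r,n)\sim_G(r',n)$, then
$$(r,k)\sim_{G^-}(r',k)\ \text{ for all }k\le n,\qquad (r,k)\sim_{G^+}(r',k)\ \text{ for all }k\ge n. \tag{1}$$

We say that two sets *meet* if their intersection is nonempty.

**Definition 2.2.** For $H\in\mathcal H$, let
$$\mathcal F(H)=\{G^+ : G\in\mathcal G,\ G\text{ meets }H\}\ \cup\ \{G^- : G\in\mathcal G,\ G^-\text{ meets }H\}.$$
The architecture has a *synchronous fork* if some $\mathcal F(H)$ has two members that are incomparable under inclusion.

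An unordered architecture with $N=\emptyset$ has an *asynchronous fork* if, for some $H\in\mathcal H$, the union of the groups that meet $H$ contains two agents of $P$.

To see where $\mathcal F(H)$ comes from, suppose that $C_H\Box\varphi$ is asserted now. If $\varphi$ demands a $\sim_G$-related point now, and $G$ meets $H$, then the new run is again subject to $\Box\varphi$. It remains tied to the old run by $G^+$. If $\varphi$ demands such a point later, then the new run is tied to the old one in the past by $G^-$. It is guaranteed to be subject to $\Box\varphi$ if $G^-$ meets $H$.

## 3 Axiom Systems and Main Results

Let $\mathcal G^*$ consist of the groups together with the nonempty sets $G^-$ and $G^+$ for $G\in\mathcal G$. Derivations may use $D_F$ for every $F\in\mathcal G^*$. When all agents satisfy the same assumptions, and also in Theorem 3.2(a), we have $\mathcal G^*=\mathcal G$, so no auxiliary operators occur.

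The system $\mathrm{AX}_A$ has the following standard axioms and rules, where $E,F\in\mathcal G^*$ and $H\in\mathcal H$:

- propositional tautologies and modus ponens;
- the S5 axioms and necessitation for each $D_F$;
- $D_E\varphi\Rightarrow D_F\varphi$, for $E\subseteq F$;
- $\bigcirc\varphi\wedge\bigcirc(\varphi\Rightarrow\psi)\Rightarrow\bigcirc\psi$, $\ \bigcirc\neg\varphi\Leftrightarrow\neg\bigcirc\varphi$, and necessitation for $\bigcirc$;
- $\varphi\,U\,\psi\Leftrightarrow\psi\vee(\varphi\wedge\bigcirc(\varphi\,U\,\psi))$;
- (RU) from $\theta\Rightarrow\neg\psi\wedge\bigcirc\theta$ infer $\theta\Rightarrow\neg(\varphi\,U\,\psi)$;
- $C_H\varphi\Rightarrow K_i(\varphi\wedge C_H\varphi)$, for $i\in H$;
- (RC) from $\theta\Rightarrow\bigwedge_{i\in H}K_i(\varphi\wedge\theta)$ infer $\theta\Rightarrow C_H\varphi$.

Three further axioms connect knowledge with time. We keep their names from [HMV04].

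- **KT2.** $D_F\bigcirc\varphi\Rightarrow\bigcirc D_F\varphi$, for nonempty $F=G^-$ with $G\in\mathcal G$.
- **KT5.** $\bigcirc D_F\varphi\Rightarrow D_F\bigcirc\varphi$, for nonempty $F=G^+$ with $G\in\mathcal G$.
- **KT3.** $K_i\varphi_1\wedge\bigcirc(K_i\varphi_2\wedge\neg K_i\varphi_3)\Rightarrow L_i\big(K_i\varphi_1\,U\,(K_i\varphi_2\,U\,\neg\varphi_3)\big)$, for $i\in P$.

**Theorem 3.1.** *Let $A$ be any architecture.*

*(a) If $A$ has no synchronous fork, then a formula of $\mathcal L_A$ is valid in $\mathcal C^{sync}_A$ if and only if it is provable in $\mathrm{AX}_A+\mathrm{KT2}+\mathrm{KT5}$. Moreover, validity is decidable.*

*(b) If $A$ has a synchronous fork, then validity in $\mathcal C_A^{sync}$ is $\Pi^1_1$-complete.*

A $\Pi^1_1$-complete set is not recursively enumerable, so in case (b) there is no recursive axiomatization.

The theorem has new consequences even for the language with individual knowledge only. If all agents have perfect recall, that logic is axiomatizable exactly when the agents above any given agent form a chain. Two agents together with an observer of their public messages, whose state both of them know, already give a fork. Mixing assumptions can also create one. With $P=\{1\}$ and $N=\{2\}$, the group $\{1,2\}$ puts both $\{1\}$ and $\{2\}$ into $\mathcal F(\{1\})$.

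Without synchrony the boundary moves.

**Theorem 3.2.** *Let $A$ be unordered, with $N=\emptyset$.*

*(a) If $A$ has no asynchronous fork, then $\mathrm{AX}_A+\mathrm{KT3}$ is sound and complete for $\mathcal L_A$ with respect to $\mathcal C_A$. Moreover, validity is decidable.*

*(b) If $A$ has an asynchronous fork, then validity in $\mathcal C_A$ is $\Pi^1_1$-complete.*

If $|P|=1$, there is no fork of either kind in such an architecture, whatever $\mathcal G$ and $\mathcal H$ are. The two criteria do differ. Take $P=\{1,2\}$, let $\mathcal H$ consist of the singletons, and add the groups $\{1,3\}$ and $\{2,3\}$. This gives an asynchronous fork but no synchronous one.

One case of Theorem 3.2(b) holds in a stronger form, which also covers no learning.

**Theorem 3.3.** *Let $G$ contain two distinct agents $a$ and $b$, and let $\mathcal C\supseteq\mathcal C_m^{nl,pr,uis}$. Suppose that $a$ and $b$ both have perfect recall in every system in $\mathcal C$, or that neither learns in any system in $\mathcal C$. Then validity in $\mathcal C$ is $\Pi^1_1$-hard, even for formulas whose only knowledge operators are $K_a$, $K_b$ and $D_G$, none in the scope of another.*

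Together these results settle distributed knowledge for all sixteen classes of [HMV04].

**Corollary 3.4.** *Consider the language with the temporal operators, all $K_i$, and $D_G$ for $G$ in a family that includes a set of size at least two. Its logic is decidable and axiomatizable in the cases shown in Table 1, and is $\Pi^1_1$-complete otherwise.*

| Class of systems | Axiomatizable? |
|---|---|
| $\mathcal C_m,\ \mathcal C_m^{sync},\ \mathcal C_m^{uis},\ \mathcal C_m^{sync,uis}$ | always |
| $\mathcal C_m^{pr,sync},\ \mathcal C_m^{pr,sync,uis},\ \mathcal C_m^{nl,sync},\ \mathcal C_m^{nl,pr,sync}$ | iff any two groups are nested or disjoint |
| $\mathcal C_m^{nl,sync,uis},\ \mathcal C_m^{nl,pr,sync,uis}$ | always |
| $\mathcal C_m^{pr},\ \mathcal C_m^{nl},\ \mathcal C_m^{nl,pr}$, each with or without $uis$ | never |

*Table 1: Distributed knowledge and time.*

*Proof.* For the first two rows, apply Theorems 3.1 and 3.2. In the second row, the nonempty members of $\mathcal F(\{i\})$ are the groups containing $i$. In the absence of $nl$, the assumption $uis$ does not affect satisfiability, since a fresh global state can be prefixed to all runs [HMV04, Lemma 5.3]. In the third row, every $\sim_i$ relates exactly the points with equal times. All knowledge operators then coincide, and the one-agent results in [HMV04, Theorem 3.10 and Table 1] apply. The last row follows from Theorem 3.3 and the upper bound at the start of Section 6. ∎

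## 4 A Common Framework for the Completeness Proofs

Fix an architecture without a fork, the corresponding axiom system, and a consistent formula $\psi\in\mathcal L_A$. In this section we identify provably equivalent formulas.

For $H\in\mathcal H$, define a chain $\mathcal K(H)\subseteq\mathcal G^*$ as follows. In the synchronous case it is $\mathcal F(H)\setminus\{\emptyset\}$. In the asynchronous case it consists of the sets $\{a\}$ such that $a\in P$ belongs to a group meeting $H$, so it has at most one member. Chains matter because of the following elementary fact.

**Lemma 4.1.** *Let $F_1\subset\dots\subset F_k$ belong to $\mathcal G^*$. Every finite Boolean algebra $B$ of formulas is contained in a finite Boolean algebra closed under $D_{F_1},\dots,D_{F_k}$.*

*Proof.* Write $M_j$ for $L_{F_j}$. The S5 and inclusion axioms give $M_j\beta=M_jM_{j+1}\beta$. They also give $M_j(\alpha\wedge\beta)=\alpha\wedge M_j\beta$ whenever $\alpha$ is a Boolean combination of formulas $M_l\gamma$ with $l\le j$.

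Let $A_{k+1}=B$, and let $A_j$ be the Boolean algebra generated by $\{M_j\alpha:\alpha\in A_{j+1}\}$. The algebra generated by $A_1,\dots,A_{k+1}$ is finite. Each of its members is a disjunction of formulas $\alpha_1\wedge\dots\wedge\alpha_{k+1}$ with $\alpha_l\in A_l$, and
$$M_j(\alpha_1\wedge\dots\wedge\alpha_{k+1})=\alpha_1\wedge\dots\wedge\alpha_j\wedge M_j(\alpha_{j+1}\wedge\dots\wedge\alpha_{k+1}).$$
It suffices to show that the last conjunct is in $A_j$. For $j=k$ this holds by definition. For $j<k$ the conjunct equals $M_j(\alpha_{j+1}\wedge M_{j+1}(\alpha_{j+2}\wedge\dots\wedge\alpha_{k+1}))$, so the claim follows by downward induction. ∎

Let $c=|\mathcal H|$, and list $\mathcal H$ cyclically as $H_0,H_1,H_2,\dots$, with period $c$. Let $d$ be the nesting depth of knowledge operators in $\psi$, and put $T=cd$. The *levels* are the integers from $-1$ to $2cT$. For a level $t$, a set $F$ of agents, and $H\in\mathcal H$, define:

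- $t_F$, the largest $s$ with $0\le s\le t$ such that $H_s$ meets $F$;
- $\lfloor t\rfloor_H$, the largest $s$ with $0\le s\le t$ such that $H_s=H$.

Either value is $-1$ if there is no such $s$. The level $t_F$ is monotone in both $t$ and $F$. Furthermore,
$$\lfloor t_F\rfloor_H=\lfloor t\rfloor_H\ \text{ if $F$ meets $H$},\qquad \lfloor t\rfloor_H>t-c\ \text{ if }t\ge c. \tag{2}$$
A witness for $L_G\varphi$ at level $t$ will be placed at level $t_G$. By (2), any number of such moves within an $H$-component then costs fewer than $c$ levels in total.

**Definition 4.2.** A *pre-model* for $\psi$ has a nonempty finite set $S_t$ of *states* for each level $t$, with $|S_{-1}|=1$, and surjections $S_t\to S_{t-1}$. The image of $x$ at a lower level $s$ is its *restriction* $x|s$, and $x$ *refines* $x|s$.

Each $S_t$ carries a serial relation $\to$ and reflexive symmetric relations $R_F$, for $F\in\mathcal G^*\cup\{\emptyset\}$. The relation $R_\emptyset$ is universal, and $R_F\subseteq R_E$ if $E\subseteq F$. Write $R_i$ for $R_{{\downarrow}\{i\}}$. Each state of nonnegative level has a *label*, a set of subformulas of $\psi$, and we write $\varphi\in x$ if $\varphi$ is in the label of $x$. We require the following, where M2–M4 concern states of one nonnegative level and subformulas of $\psi$.

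- **M1.** Restriction preserves $\to$ and every $R_F$. Restriction to a nonnegative level preserves labels. Some state of level $T$ contains $\psi$.
- **M2.** Labels respect $\neg$ and $\wedge$. If $x\to y$, then $\bigcirc\alpha\in x$ iff $\alpha\in y$; and $\alpha\,U\beta\in x$ iff either $\beta\in x$, or $\alpha\in x$ and $\alpha\,U\beta\in y$.
- **M3.** If $\alpha\,U\beta\in x$, then some $\to$-path from $x$ leads to a state containing $\beta$.
- **M4.** $R_G$-related states agree on $D_G\alpha$, and $D_G\alpha\in x$ iff $\alpha\in y$ for all $y$ with $xR_Gy$. Also, $C_H\alpha\in x$ iff $\alpha\in y$ for all $y$ reachable from $x$ by the relations $R_i$, $i\in H$.

The pre-model is *synchronous* if the following hold for every group $G$ and level $s\ge0$. All states are in $S_s$ unless stated otherwise.

- **Lift.** If $G$ meets $H_s$, $xR_{G^+}y$, and $x'\in S_t$ refines $x$, then some $y'\in S_t$ refines $y$ and satisfies $x'R_{G^+}y'$.
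- **Forth.** If $G$ meets $H_s$, $xR_{G^+}x'$, and $x\to y$, then there is $y'$ with $x'\to y'$ and $yR_{G^+}y'$.
- **Back.** If $G^-$ meets $H_s$, $x\to y$, and $yR_{G^-}y'$, then there is $x'$ with $x'\to y'$ and $xR_{G^-}x'$.

It is *asynchronous* if the following holds in $S_s$ whenever $\{a\}\in\mathcal K(H_s)$.

- **Back′.** If $x\to y$ and $yR_ay'$, then either $xR_ay'$, or there is a path $x'\to y_0\to\dots\to y_l=y'$ with $xR_ax'$ and $yR_ay_j$ for all $j$.

The conclusions of Lift, Forth and Back hold for every $G$ when $s=-1$, because $S_{-1}$ is a singleton and the relations $R_F$ are reflexive.

**Lemma 4.3.** *The formula $\psi$ has a synchronous or an asynchronous pre-model, according to the axiom system in use.*

*Proof.* Let $B_{-1}=\{\mathit{true},\mathit{false}\}$. By Lemma 4.1, there are finite Boolean algebras $B_{-1}\subseteq B_0\subseteq B_1\subseteq\cdots$ such that $B_0$ contains all subformulas of $\psi$, and $B_t$ is closed under $D_F$ for $F\in\mathcal K(H_t)$.

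Let $S_t$ be the set of atoms of $B_t$, tagged with $t$. Let $x|s$ be the atom of $B_s$ that $x$ implies, and label $x$ with the subformulas of $\psi$ that it implies. Put $x\to y$ if $x\wedge\bigcirc y$ is consistent. For $F\ne\emptyset$, put $xR_Fy$ if $x\wedge L_Fy$ is consistent.

The disjunction of the atoms of $B_t$ is provable. From this and the axioms we obtain directly the stated properties of the relations, M1, M2, and the clauses of M4 for $D_G$.

Now consider $C_H\alpha$. Its axiom shows that it implies $\alpha$ and passes along $R_i$ for $i\in H$. Conversely, suppose all states reachable from $x$ contain $\alpha$, and let $\theta$ be their disjunction. Then $\vdash\theta\Rightarrow K_i(\alpha\wedge\theta)$ for $i\in H$, so RC gives $C_H\alpha\in x$.

For M3 we prove a more general statement, following [HMV04, Lemma 4.7].

> (∗) Let $x\in S_t$ and $\alpha\in B_t$, and let $\beta$ be any formula. If $x\wedge(\alpha\,U\beta)$ is consistent, then there is a path $x=z_0\to\dots\to z_l$ in which $z_j$ implies $\alpha$ for $j<l$ and $z_l\wedge\beta$ is consistent.

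Let $\theta$ be the disjunction of the endpoints of all paths from $x$ whose nonfinal states imply $\alpha$. Then $\vdash\theta\wedge\alpha\Rightarrow\bigcirc\theta$. If (∗) fails, we also have $\vdash\theta\Rightarrow\neg\beta$. Hence $\theta'=\theta\wedge(\alpha\,U\beta)$ satisfies $\vdash\theta'\Rightarrow\neg\beta\wedge\bigcirc\theta'$. By RU, $\theta'$ is inconsistent. This is a contradiction, since $x$ implies $\theta$.

The remaining conditions rest on one observation. If $F\in\mathcal K(H_s)$ and $x,y\in S_s$, then $L_Fy\in B_s$, and so
$$xR_Fy\quad\text{iff}\quad\vdash x\Rightarrow L_Fy. \tag{3}$$
In particular, $R_F$ is transitive on $S_s$. When $G^+=\emptyset$, Lift and Forth follow from surjectivity and seriality. Otherwise let $F=G^+$.

*Lift.* By (3), $x'$ implies $L_Fy$. Since $y$ is the disjunction of its refinements in $S_t$, the formula $x'\wedge L_Fy'$ is consistent for one such refinement $y'$.

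*Forth.* By (3) and S5, the consistent formula $x\wedge\bigcirc y$ implies $L_Fx'\wedge\bigcirc D_FL_Fy$. By KT5, it implies $L_F(x'\wedge\bigcirc L_Fy)$. So $x'\wedge\bigcirc(y'\wedge L_Fy)$ is consistent for some atom $y'$.

*Back.* Let $F=G^-$. By (3), $x\wedge\bigcirc L_Fy'$ is consistent. By the contrapositive of KT2, so is $x\wedge L_F\bigcirc y'$. Hence $x\wedge L_F(x'\wedge\bigcirc y')$ is consistent for some atom $x'$.

*Back′.* This corresponds to [HMV04, Lemma 5.5]. By (3), $x\wedge\bigcirc y$ implies $K_aL_ax\wedge\bigcirc(K_aL_ay\wedge L_ay')$. By KT3, some atom $z$ with $xR_az$ is consistent with $L_ax\,U\,(L_ay\,U\,y')$. Applying (∗) twice gives a path
$$z=z_0\to\dots\to z_k=y_0\to\dots\to y_l=y',$$
with $xR_az_j$ for $j<k$ and $yR_ay_j$ for $j\le l$. If $k>0$, take $x'=z_{k-1}$. If $k=0$, transitivity gives $xR_ay'$. ∎

We also need a way to assemble runs into a system.

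**Definition 4.4.** A *tree of runs* is a rooted tree in which each edge carries a group $G$ and a time $n$. At time $k$, such an edge is *active* for the agents in $G^-$, $G$ or $G^+$, according as $k<n$, $k=n$ or $k>n$.

Each node $r$ is regarded as a run. The environment's state is $r$ itself. The state of agent $i$ at time $k$ consists of $k$ and the set of nodes connected to $r$ by edges active for $i$ at time $k$.

**Lemma 4.5.** *With any truth assignment, a tree of runs is a system in $\mathcal C_A^{sync}$. In it, $(r,k)\sim_G(r',k)$ iff every edge on the path between $r$ and $r'$ is active at time $k$ for all of $G$.*

*Proof.* Synchrony is built in. The order is respected because $G^-$, $G$ and $G^+$ are downward closed. An edge active for $i\in P$ at some time is active for $i$ at all earlier times. An edge active for $i\in N$ at some time is active for $i$ at all later times. This gives perfect recall and no learning. The last claim holds because paths in a tree are unique. ∎

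## 5 Proofs of Completeness and Decidability

Soundness of $\mathrm{AX}_A$ is standard. Soundness of KT2 and KT5 follows from (1), and that of KT3 is [HMV04, Lemma 5.4].

We shall show, using only Definition 4.2, that a formula with a pre-model of the appropriate kind is satisfiable. With Lemma 4.3 this gives completeness. It also gives decidability. The valid formulas can be enumerated by listing proofs. The satisfiable formulas can be enumerated by listing pre-models, which are finite and effectively recognizable.

### 5.1 Dealing with $\mathcal C_A^{sync}$ (Theorem 3.1(a))

Fix a synchronous pre-model for $\psi$. For states of different levels, $x\to y$ and $xR_Fy$ mean that the relation holds after the higher state is restricted to the level of the lower.

A *stage* consists of a finite tree of runs, a *horizon* $h$ at least as large as every edge time, and a state $x(r,k)$ for each run $r$ and time $k\le h$. The states of the root have level $T$. The following conditions must hold wherever they are defined, with $r'$ a child of $r$ along an edge $(G,n)$.

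- **I1.** If $x(r,k)$ has level $t$, then $x(r',k)$ has level $t_{G^-}$ for $k<n$ and level $t_G$ for $k\ge n$.
- **I2.** On every run, $x(r,k)\to x(r,k+1)$.
- **I3.** $x(r,k)\,R_F\,x(r',k)$, where $F$ is the set of agents for which the edge is active at time $k$.

Induction down the tree, using I1, shows that levels never decrease along a run. It also shows that I1 prescribes a constant level for each run from time $h$ on.

**Lemma 5.1.**

*(a) Let $r'$ be a child of $r$ along $(G,n)$, with states defined up to some time $k\ge n$. If $x(r,k+1)$ is defined, then $x(r',k+1)$ can be chosen to satisfy I1–I3.*

*(b) Suppose that $x(r,n)$ has level $t$ in a stage, and that $y$ is a state of level $t_G$ with $x(r,n)R_Gy$. Then a child $r'$ of $r$ can be added to the stage, along an edge $(G,n)$, with $x(r',n)=y$.*

*Proof.* (a) Let $s\le s'$ be the levels prescribed for $r'$ at times $k$ and $k+1$. Either $G$ meets $H_s$ or $s=-1$. Forth gives $z\in S_s$ with $x(r',k)\to z$ and $x(r,k+1)R_{G^+}z$. Lift, applied to $x(r,k+1)|s'$, refines $z$ to the required state of level $s'$.

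(b) Part (a) supplies the states at times $n+1,\dots,h$. The earlier states are chosen backwards. Suppose that $x(r',k+1)$ has been chosen, where $k<n$. It is $R_{G^-}$-related to $x(r,k+1)$; for $k+1=n$ this follows from $G^-\subseteq G$. Let $s$ be the level prescribed for $x(r',k)$. Either $G^-$ meets $H_s$ or $s=-1$. Restrict $x(r,k)$, $x(r,k+1)$ and $x(r',k+1)$ to level $s$, and apply Back. ∎

So a child can always follow its parent. To fulfil an until formula on a child, however, we need its ancestors to follow it, although their levels may be higher. We arrange this by temporarily reversing the order of the levels. This is the purpose of the levels above $T$.

**Lemma 5.2.** *Suppose that $\alpha\,U\beta\in x(r,h)$ in a stage with horizon $h$. The stage can be extended, on the same tree, to a horizon $h'\ge h$ with $\beta\in x(r,h')$.*

*Proof.* Let $r_0,\dots,r_l=r$ be the path from the root, and let $G_j$ be the group on the edge into $r_j$. Let $x_j=x(r_j,h)$ have level $t_j$. Then $T=t_0\ge\dots\ge t_l\ge0$, and $G_j$ meets $H_{t_j}$. Put
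$$u_j=t_j+2c\,(T-t_j).$$
Then $T=u_0\le\dots\le u_l\le 2cT$, and $H_{u_j}=H_{t_j}$.

We first refine each $x_j$ to a state $z_j$ of level $u_j$. Let $z_0=x_0$. Given $z_{j-1}$, let $z'_{j-1}$ be any refinement of it of level $u_j$. By I3 and Lift at level $t_j$, there is a refinement $z_j$ of $x_j$, of level $u_j$, with $z'_{j-1}R_{G_j^+}z_j$.

By M3, there is a path in $S_{u_l}$ from $z_l$ to a state containing $\beta$. Suppose inductively that we have a path from $z_j$ in $S_{u_j}$, where $j\ge1$. Since $G_j$ meets $H_{u_j}$, Forth gives a path of the same length from $z'_{j-1}$ that is $R_{G_j^+}$-related to it at every position. Restricting this path to level $u_{j-1}$ gives a path from $z_{j-1}$.

Now restrict the path from each $z_j$ to level $t_j$, and use it to extend $r_j$. By M1, conditions I1–I3 hold along $r_0,\dots,r_l$. Extend all other runs by Lemma 5.1(a), working downwards from the root. ∎

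Start with a single run, horizon 0, and a state of level $T$ containing $\psi$. Construct an increasing sequence of stages in which the horizon is increased infinitely often. This is possible by seriality and Lemma 5.1(a). Interleave these steps with the following tasks, so that each task that arises is eventually performed.

1. Suppose $\alpha\,U\beta\in x(r,n)$ and $\beta$ does not occur on $r$ between $n$ and the horizon. By M2, the formula is still present at the horizon. Apply Lemma 5.2.
2. Suppose $x(r,n)$ has level $t\ge c$ and lacks a subformula $D_G\alpha$ of $\psi$. By M4, some $R_G$-related state lacks $\alpha$. Restrict it to level $t_G$ and apply Lemma 5.1(b).
3. Suppose $x(r,n)$ has level at least $c$ and lacks a subformula $C_H\alpha$ of $\psi$. By M4, there is a path $x(r,n)=y_0\,R_{i_1}\,y_1\cdots R_{i_l}\,y_l$ with all $i_j\in H$ and $\alpha\notin y_l$. Apply Lemma 5.1(b) $l$ times, attaching a path of runs by edges $({\downarrow}\{i_j\},n)$ and using the appropriate restrictions of the $y_j$. By (2), their levels are nonnegative.

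The union of the stages is a tree of runs. Make a primitive proposition true at $(r,n)$ iff it belongs to the label of $x(r,n)$.

**Lemma 5.3.** *Let $\varphi$ be a subformula of $\psi$ of knowledge depth at most $e$, and let $x(r,n)$ have level at least $ec$. Then $\varphi$ holds at $(r,n)$ iff $\varphi\in x(r,n)$.*

*Proof.* We use induction on $\varphi$. The Boolean and temporal cases follow from M2 and task 1, since levels do not decrease along a run.

Let $\varphi$ be $C_H\alpha$ or $D_G\alpha$. In the second case, take $H=\{i\}$ for some $i\in G$. Suppose an edge is active at time $n$ for a member of $H$. Then the set used in I1 to compute the child's level meets $H$, so by (2) the two ends have the same value of $\lfloor\cdot\rfloor_H$. It follows that every point in the $H$-component of $(r,n)$ has level greater than $(e-1)c$. The induction hypothesis therefore applies to $\alpha$ throughout this component.

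Suppose $D_G\alpha\in x(r,n)$ and $(r',n)\sim_G(r,n)$. By Lemma 4.5 and I3, consecutive states on the path from $r$ to $r'$ are $R_G$-related. By M1 and M4 they all contain $D_G\alpha$, and hence $\alpha$. In the same way, if $C_H\alpha\in x(r,n)$, then $\alpha$ belongs to every state in the $H$-component.

If $\varphi\notin x(r,n)$, then task 2 or task 3 supplies a suitably related point whose state lacks $\alpha$. ∎

Hence $\psi$ holds on the root at time 0. By Lemma 4.5, the system is in $\mathcal C_A^{sync}$. This proves Theorem 3.1(a).

### 5.2 Dealing with $\mathcal C_A$ (Theorem 3.2(a))

Fix an asynchronous pre-model for $\psi$. Since there is no fork, every group contains at most one agent of $P$.

For $a\in P$, let $o_a(x)$ be the set of formulas in the label of $x$ that have the form $K_a\alpha$, or the form $C_H\alpha$ with $a\in H$. By M4, $R_a$-related states have the same value of $o_a$.

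Call an infinite $\to$-path *fulfilling* if each occurrence of a formula $\alpha\,U\beta$ on it is accompanied or followed by an occurrence of $\beta$. By seriality, M2 and M3, every finite path of nonnegative level extends to a fulfilling one: treat the outstanding formulas one at a time.

We build a tree whose nodes are copies of fulfilling paths, each of a single level. The root has level $T$ and starts with a state containing $\psi$. Each edge now carries a group $G$ and two *anchors*, a point $(r,n)$ of the parent and a point $(r',n')$ of the child. The times $n$ and $n'$ may differ. If the parent has level $t$, the child has level $t_G$, and the states at the anchors are $R_G$-related. If $G$ contains an agent $a\in P$, we also require:

> (†) Up to the anchors, the two runs have the same sequence of values of $o_a$, after consecutive repetitions are removed.

We claim that a child can be attached at $(r,n)$ with any prescribed anchor state $y'$ of level $s=t_G\ge0$ that is $R_G$-related to $x(r,n)$. If $G\cap P=\emptyset$, take a fulfilling path starting at $y'$. Otherwise $G\cap P=\{a\}$, and $\{a\}\in\mathcal K(H_s)$ because $G$ meets $H_s$. Restrict the parent to level $s$, and go backwards along it from time $n$ to time 0. Maintain a path ending in $y'$ whose first state is $R_a$-related to the current state of the parent. At each step, Back′ either lets us keep this path or supplies a segment to put in front of it. The resulting path satisfies (†), and we extend it to a fulfilling path. This proves the claim.

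Using the claim, perform tasks 2 and 3 of Section 5.1 at all points of level at least $c$, including those on the new runs. Let the environment's state be the node of the tree, and define local states as follows.

- For $j\notin P$, take the equivalence relation on points generated by the pairs of anchors of edges whose group contains $j$. The local state of $j$ is the equivalence class of the point.
- For $a\in P$, let the *index* of a point be the number of times $o_a$ has changed so far in its run. By (†), the two anchors of an edge whose group contains $a$ have the same index; call this the index of the edge. At a point of index $l$, the local state of $a$ consists of $l$ and the set of runs connected to the current run by such edges of index at least $l$.

For $a\in P$, the local state of index $l$ determines the local states of all smaller indices on the same run. Thus $a$ has perfect recall, and the system is in $\mathcal C_A$. By (†), $\sim_a$-related points have the same value of $o_a$. The anchors of an edge with group $G$ are $\sim_G$-related.

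The proof of Lemma 5.3 now carries over, given three observations.

First, if two points are $\sim_i$-related, then every edge on the tree path between their runs has $i$ in its group. Hence $\lfloor\cdot\rfloor_H$ is again constant on $H$-components.

Second, $\sim_i$-related points agree on the formulas $K_i\alpha$, and on $C_H\alpha$ for $i\in H$. For $i\in P$ this is the statement about $o_i$, and for $i\notin P$ it follows from M4.

Third, let $|G|\ge2$, and choose $j\in G\setminus P$. Two $\sim_G$-related points are joined by a sequence of pairs of anchors, because they are $\sim_j$-related. A shortest such sequence follows the tree path between their runs. By the first observation, the group of each edge on that path includes $G$. Consecutive states in the sequence are therefore $R_G$-related, so the two points agree on $D_G\alpha$.

It follows that $\psi$ holds on the root at time 0. This proves Theorem 3.2(a).

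## 6 Proofs of Non-Axiomatizability

Validity is in $\Pi^1_1$ for $\mathcal C_A$, for $\mathcal C_A^{sync}$, and for the sixteen classes of Table 1. Indeed, these classes are closed under passing to a subset of the runs. Closing one run under witnesses for false knowledge subformulas shows that a satisfiable formula has a model with countably many runs. The existence of such a model, with a correct assignment of truth values to subformulas, is a $\Sigma^1_1$ statement.

For the lower bounds we use the following theorem of Harel [Har85]. Given a finite set of tiles with horizontal and vertical matching conditions, and a tile $\tau_0$, it is $\Sigma^1_1$-complete to decide whether $\mathbb N\times\mathbb N$ has a *recurring* tiling, that is, one in which $\tau_0$ appears infinitely often in the leftmost column.

By König's lemma, a recurring tiling exists as soon as there is an infinite column, containing $\tau_0$ infinitely often, each finite initial segment of which is the left edge of a correctly tiled horizontal strip.

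We use tiles as primitive propositions. Let $\mathit{col}$ be the temporal formula saying that, from now on, exactly one tile holds at each time and successive tiles match vertically. Let $\mathit{right}(\tau)$ be the disjunction of the tiles that may stand to the right of $\tau$. For $j\in\{1,2\}$, write $\bar\jmath=3-j$.

### 6.1 Dealing with synchronous forks (Theorem 3.1(b))

Let $F_1,F_2\in\mathcal F(H)$ be incomparable, and choose $a_j\in F_j\setminus F_{\bar\jmath}$. For each $j$, fix a group $G_j$ and one of the following reasons why $F_j\in\mathcal F(H)$:

- $j$ is *forward*: $F_j=G_j^+$, and $G_j$ meets $H$;
- $j$ is *backward*: $F_j=G_j^-$, and $F_j$ meets $H$.

Number the sets so that 1 is backward if either is. Take new propositions $p_1,p_2$, and put
$$\mathit{match}_j=\bigcirc\Box\bigwedge_\tau\Big(\tau\wedge\bigcirc\Diamond p_{\bar\jmath}\Rightarrow K_{a_j}\big(\bigcirc\Diamond p_j\Rightarrow\mathit{right}(\tau)\big)\Big).$$
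If $j$ is backward, put
$$\mathit{next}_j=\Box(p_{\bar\jmath}\Rightarrow L_{G_j}p_j).$$
If $j$ is forward, put
$$\mathit{next}_j=\big(\Diamond p_{\bar\jmath}\Rightarrow L_{G_j}\Box\neg p_{\bar\jmath}\big)\wedge\bigcirc\Box\big(\bigcirc p_{\bar\jmath}\Rightarrow K_{a_j}\bigcirc(p_1\vee p_2)\big).$$
Let $\Theta=\mathit{col}\wedge\bigwedge_j(\mathit{match}_j\wedge\mathit{next}_j)$.

**Lemma 6.1.** *The formula $\Box p_2\wedge\Box\Diamond\tau_0\wedge C_H\Theta$ is satisfiable in $\mathcal C_A^{sync}$ iff there is a recurring tiling.*

*Proof.* Suppose the formula holds at a point of a run $r_0$, and count time from that point. Call a run *covered* if at time 0 it lies in the $H$-component of this point. Covered runs satisfy $\Theta$ at time 0.

Fix $n\ge2$, and let $r$ be a covered run with $p_{\bar\jmath}$ at time $n$. We claim that some covered run $r'$ has $p_j$ at time $n$ and is $\sim_{a_j}$-related to $r$ at times $0,\dots,n$.

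If $j$ is backward, take $r'$ to witness $L_{G_j}p_j$ at time $n$. By (1), it is $\sim_{F_j}$-related to $r$ up to time $n$. It is covered because $F_j$ meets $H$.

If $j$ is forward, take $r'$ to witness $L_{G_j}\Box\neg p_{\bar\jmath}$ at time 0. It is covered because $G_j$ meets $H$. By (1), it stays $\sim_{F_j}$-related to $r$. The second conjunct of $\mathit{next}_j$, applied at time $n-1$, shows that $r'$ has $p_j$ at time $n$.

This proves the claim. By $\mathit{match}_j$, the tiles of $r'$ fit to the right of those of $r$ at times $1,\dots,n-1$. Iterating from $r_0$ gives a strip of height $n-1$. Since $n$ was arbitrary, there is a recurring tiling.

Conversely, take a recurring tiling, and suppose first that 1 is backward. Form a tree of runs by attaching to a root one infinite path for each $n\ge0$. The edges of each path have types $1,2,1,2,\dots$. On path $n$, an edge of type $j$ carries $(G_j,n)$ if $j$ is backward and $(G_j,0)$ if $j$ is forward. A run at distance $l$ from the root displays column $l$ of the tiling. The root has $p_2$ at all times. A run on path $n$ that is entered by an edge of type $j$ has $p_j$ at time $n$. There are no other occurrences of $p_1$ or $p_2$.

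We check that $\Theta$ holds on every run at time 0. The required $L_{G_j}$-witnesses are children in the tree. For the clauses involving $K_{a_j}$, note that at a time $k$ with $0<k<n$, an edge of type $j$ on path $n$ is active exactly for $F_j$. It is therefore active for $a_j$ and not for $a_{\bar\jmath}$.

On a run of path $n$, the antecedents of these clauses can hold only at such times $k$. The $\sim_{a_j}$-class then consists of the run and its child, and the clauses hold. At the root, only $\mathit{match}_1$ needs checking. A run satisfying $\bigcirc\Diamond p_1$ at time $k>0$ lies on a path with $n>k$. If it is also $\sim_{a_1}$-related to the root, it is the first run of that path and displays column 1.

If both types are forward, attach a single path with all edge times 0. Let $p_j$ hold at all times on the runs entered by an edge of type $j$. The same verification applies. In both cases the system is in $\mathcal C_A^{sync}$ by Lemma 4.5. ∎

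This proves Theorem 3.1(b).

### 6.2 Dealing with two agents in one group (Theorem 3.3)

Here the two agents read the same word at different speeds.

Code a tiling by the word $\triangleright\,\#\,w_0\,\#\,w_1\,\#\cdots$, where $w_n$ lists the $n+1$ tiles of the $n$th antidiagonal, starting in the leftmost column. Mark each letter with the parity of its position, so that consecutive letters differ. We suppress these marks below. The $k$th tile of $w_n$ lies below the $k$th tile of $w_{n+1}$, and to the left of its $(k+1)$st tile.

Let $M$ be a nondeterministic finite automaton with two one-way heads, $a$ and $b$, each reading its own word. Each transition advances one or both heads, and the first transition advances $a$. The automaton checks that each word starts with $\triangleright\,\#$ and contains no further $\triangleright$. It moves $b$ past the first block, checking that this block has length one. It then repeatedly compares the block under $a$ with the block under $b$, checking the matching conditions and that the second is one tile longer. Whenever $b$ reaches a $\#$ and the checks so far have succeeded, $M$ may instead advance $a$ to the corresponding $\#$ and accept.

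When both words are equal, $M$ has two properties:

- it can accept with both heads on a final $\#$ iff the word codes a correctly tiled triangle;
- it has a computation reading all of an infinite word with infinitely many $\#$'s iff that word codes a tiling.

Use propositions $a_\gamma$ and $b_\gamma$ for each letter $\gamma$, and a proposition for each state of $M$. The states include the initial state $q_0$, the state $\mathit{accept}$, and an extra state $\mathit{idle}$ without transitions.

Let $\mathit{step}$ say that exactly one state and one letter for each head are displayed, and that either the next state is $\mathit{idle}$ or the next step is a transition of $M$. A head counts as advancing iff its displayed letter changes.

Let $\mathit{main}$ say that the two heads display the same single letter at all times, that this letter is $\triangleright$ now and never again, that $\#\tau_0$ occurs infinitely often, and that
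$$\Box\bigwedge_\gamma\big(a_\gamma\Rightarrow K_aa_\gamma\wedge K_bb_\gamma\wedge\bigcirc\neg a_\gamma\big).$$
For no learning and perfect recall, respectively, we use
$$\Phi_{nl}=\mathit{main}\wedge L_G\big(q_0\wedge\Box(\mathit{step}\wedge\neg\mathit{idle})\big),$$
$$\Phi_{pr}=\mathit{main}\wedge K_a(q_0\wedge\Box\mathit{step})\wedge\Box(a_\#\Rightarrow L_G\,\mathit{accept}).$$

Suppose $\mathit{main}$ holds at $(r,n_0)$, and let $u$ be the word displayed from there on. Each of the two agents knows its letter, so each changes its local state at every step.

Assume that $\Phi_{nl}$ holds and that $a$ and $b$ do not learn. At the witness for $L_G$, both agents have the same future sequences as at $(r,n_0)$. The witness therefore displays a computation in which each head reads all of $u$. Hence $u$ codes a recurring tiling.

Assume instead that $\Phi_{pr}$ holds and that $a$ and $b$ have perfect recall. Let $v$ be a prefix of $u$ ending in $\#$ at time $n$, and let $(r',n')\sim_G(r,n)$ satisfy $\mathit{accept}$. By perfect recall, $(r',k)\sim_a(r,n_0)$ for some $k\le n'$. So $r'$ displays an accepting computation between times $k$ and $n'$, in which head $a$ reads $v$. By perfect recall for $b$, the word read by head $b$ either is a suffix of $v$ or has $v$ as a suffix. Both words contain $\triangleright$ exactly at the beginning, so they are equal. Thus every such prefix $v$ is correct, and $u$ codes a recurring tiling.

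Conversely, let $u$ code a recurring tiling. Let the local states of $a$ and $b$ be the positions of their heads on $u$. Give the other agents constant local states, and let the environment hold the state of $M$. Take the following runs:

- a main run, in which the heads advance together and the state is $q_0$ followed by $\mathit{idle}$;
- the infinite computation of $M$;
- the accepting computation for each prefix ending in $\#$, continued in state $\mathit{idle}$ with both heads advancing.

In every run, $a$ and $b$ each pass through $0,1,2,\dots$. The system is therefore in $\mathcal C_m^{nl,pr,uis}$. Agent $a$ is in state 0 only at time 0, and both formulas hold at the start of the main run. This proves Theorem 3.3.

### 6.3 Dealing with asynchronous forks (Theorem 3.2(b))

If some group contains two agents of $P$, Theorem 3.3 applies. Otherwise there are groups $G_1,G_2$ that meet some $H\in\mathcal H$, with $G_j\cap P=\{a_j\}$ and $a_1\ne a_2$.

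The agents $a_j$ need not belong to $H$, so $C_H$ does not directly constrain the pasts of the witnesses. To reach those pasts, we force an agent's local state to stay constant. That agent's knowledge then acts as a past operator. With new propositions $e$ and $s$, put
$$\mathit{tick}_j=K_{a_j}\Box\big(K_{a_j}e\Leftrightarrow\bigcirc\neg K_{a_j}e\big),\qquad \mathit{still}_j=s\wedge K_{a_j}\bigcirc\Box\neg s\wedge\Box L_{a_j}s.$$

**Lemma 6.2.** *Suppose that $a=a_j$ has perfect recall.*

*(a) If $\mathit{tick}_j$ holds at $(r,k)$ and $(r,k+n)\sim_a(r',n')$, then $n'\ge n$ and $(r,k+l)\sim_a(r',n'-n+l)$ for $0\le l\le n$.*

*(b) If $\mathit{still}_j$ holds at $(r,k)$, then $(r,k+n)\sim_a(r,k)$ for all $n$.*

*Proof.* (a) By perfect recall, there is $k'\le n'$ with $(r',k')\sim_a(r,k)$. From these two points on, the local state of $a$ changes at every step. The past sequences agree at these points, and again at $(r,k+n)$ and $(r',n')$. Hence the two intervening segments agree step by step.

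(b) Choose $(r',n')\sim_a(r,k+n)$ satisfying $s$, and then $k'\le n'$ with $(r',k')\sim_a(r,k)$. On $r'$, the proposition $s$ is false after time $k'$. So $k'=n'$. ∎

Between consecutive columns we insert an auxiliary run on which one agent ticks and the other is still. The propositions $h_1,h_2$ mark these runs. Put
$$\Theta_j=\mathit{col}\wedge\mathit{tick}_j\wedge K_{a_j}(\Diamond h_j\Rightarrow\mathit{still}_{\bar\jmath})\wedge\Box\bigwedge_\tau\Big(\tau\Rightarrow K_{a_j}\big(\Diamond p_j\Rightarrow\mathit{right}(\tau)\big)\Big),$$
$$\mathit{link}_j=\big(p_{\bar\jmath}\Rightarrow L_{G_j}h_j\big)\wedge\Big(h_j\Rightarrow L_{G_j}p_j\wedge K_{a_{\bar\jmath}}\big(s\Rightarrow K_{a_j}(\Diamond p_j\Rightarrow\Theta_{\bar\jmath})\big)\Big).$$

**Lemma 6.3.** *The formula $\Theta_1\wedge\Box p_2\wedge\Box\Diamond\tau_0\wedge\Box C_H(\mathit{link}_1\wedge\mathit{link}_2)$ is satisfiable in $\mathcal C_A$ iff there is a recurring tiling.*

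*Proof.* Suppose the formula holds at $(r_0,k_0)$. Fix $n$, and let $Z$ be the $H$-component of $(r_0,k_0+n)$. Both $\mathit{link}$ formulas hold throughout $Z$. Call $(r,k)$ a *$j$-start* if it satisfies $\Theta_j$, and $(r,k+n)$ lies in $Z$ and satisfies $p_{\bar\jmath}$. Then $(r_0,k_0)$ is a 1-start.

Let $(r,k)$ be a $j$-start. By $\mathit{link}_j$, there are points satisfying $h_j$ and $p_j$, respectively, that are $\sim_{G_j}$-related to $(r,k+n)$. Both lie in $Z$. By Lemma 6.2(a), they have the form $(r',k'+n)$ and $(r'',k''+n)$, where
$$(r,k+l)\sim_{a_j}(r',k'+l)\sim_{a_j}(r'',k''+l)\qquad(0\le l\le n).$$
By $\Theta_j$, the point $(r',k')$ satisfies $\mathit{still}_{\bar\jmath}$, and in particular $s$. Lemma 6.2(b) gives $(r',k'+n)\sim_{a_{\bar\jmath}}(r',k')$. The last part of $\mathit{link}_j$ now shows that $K_{a_j}(\Diamond p_j\Rightarrow\Theta_{\bar\jmath})$ holds at $(r',k')$. Therefore $(r'',k'')$ is a $\bar\jmath$-start. By $\Theta_j$, its first $n+1$ tiles fit to the right of those of $(r,k)$. Iterating gives a strip of height $n+1$, and so there is a recurring tiling.

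Conversely, take a recurring tiling. Form a tree of runs by attaching to a root one infinite path for each $n\ge0$. All edges of path $n$ have time $n$, and their groups are $G_1,G_1,G_2,G_2,G_1,G_1,\dots$.

The run at distance $2l$ from the root displays column $l$. The runs at odd distance are auxiliary. On path $n$, an auxiliary run between two $G_j$-edges has $h_j$ at time $n$, and its child has $p_j$ at time $n$. The root has $p_2$ at all times. There are no other occurrences of these propositions. Let $s$ hold exactly at time 0, and $e$ exactly at even times.

We make one change to the local states. On an auxiliary run between two $G_j$-edges, give $a_{\bar\jmath}$ a constant local state used nowhere else. Since $a_{\bar\jmath}\notin G_j$, no relation between different runs is lost, and perfect recall is preserved.

On such a run, $\mathit{still}_{\bar\jmath}$ holds at time 0. Now consider a column run whose outgoing edges carry $G_j$. Agent $a_j$ can confuse it only with its auxiliary children and with their children, which display the next column. On all these runs, $a_j$ knows the time. Hence $\Theta_j$ holds on the column run at time 0. It follows that both $\mathit{link}$ formulas hold at every point, and the formula of the lemma holds at the start of the root. ∎

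This proves Theorem 3.2(b).

## 7 Remarks on System-Wide Assumptions

In verification, the description of a protocol is usually assumed at every point of a system. Say that $\varphi$ *follows from* $\gamma$ in a class if, in each system of the class where $\gamma$ holds at all points, so does $\varphi$. The boundary for this relation is also determined by the arguments above.

**Corollary 7.1.** *For formulas of $\mathcal L_A$, this consequence relation over $\mathcal C_A^{sync}$ is decidable if the sets $G^-$ and $G^+$, for $G\in\mathcal G$, together form a chain. Otherwise it is $\Pi^1_1$-complete.*

*Proof.* Suppose they form a chain. Add an agent 0 below all others, and put it in $P$, in $N$, and in every group. The new architecture has no synchronous fork. We claim that $\varphi$ follows from $\gamma$ iff $K_0\Box\gamma\Rightarrow\varphi$ is valid for it.

A counterexample to the consequence refutes this formula when the state of agent 0 is taken to be the time. Conversely, suppose the formula fails at $(r,n)$. Keep the runs that agent 0 cannot distinguish from $r$, and delete their first $n$ steps, recording the original run in the environment's state. This gives a counterexample to the consequence. Decidability now follows from Theorem 3.1(a).

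If two of the sets are incomparable, define $\Theta$ from them as in Section 6.1, disregarding $H$. Let $\gamma$ be $s\Rightarrow\Theta\wedge\bigwedge_iK_is$. The proof of Lemma 6.1 applies, with "covered" now meaning that $s$ holds at time 0. In the tree of runs, let $s$ hold at time 0 only. Thus $\neg(s\wedge\Box p_2\wedge\Box\Diamond\tau_0)$ follows from $\gamma$ iff there is no recurring tiling. The upper bound is obtained as in Section 6. ∎

So when all agents have perfect recall, synchronous reasoning from system-wide assumptions can be mechanized exactly when the agents are linearly ordered by their information.

## 8 Discussion

Throughout the range of Theorems 3.1 and 3.2, the interaction axioms of [HMV04] suffice whenever any recursive set of axioms does. The proofs also show why. Without a fork, the operators that must be carried through time inside one component generate only finitely many formulas from any finite set. With a fork, they generate a grid.

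The classification does not cover everything. For asynchronous systems, we have no general criterion when the order is nontrivial or when no learning is assumed for only some agents. Section 6.3 shows that the synchronous criterion cannot simply be carried over. We have combined unique initial states with no learning only for the classes in Table 1. When $\mathcal G^*\ne\mathcal G$, we do not know whether finitely many schemes suffice without the auxiliary operators. Finally, we have not determined the exact complexity of the decidable cases. It is already nonelementary for two agents with perfect recall [HV89].

## References

[BL12] F. Belardinelli and A. Lomuscio. Interactions between knowledge and time in a first-order logic for multi-agent systems: completeness results. *Journal of Artificial Intelligence Research*, 45, 2012.

[FHMV95] R. Fagin, J. Y. Halpern, Y. Moses, and M. Y. Vardi. *Reasoning about Knowledge*. MIT Press, 1995.

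[FHV92] R. Fagin, J. Y. Halpern, and M. Y. Vardi. What can machines know? On the properties of knowledge in distributed systems. *Journal of the ACM*, 39(2), 1992.

[FMR05] T. French, R. van der Meyden, and M. Reynolds. Axioms for logics of knowledge and past time: synchrony and unique initial states. In *Advances in Modal Logic*, volume 5, 2005.

[FS05] B. Finkbeiner and S. Schewe. Uniform distributed synthesis. In *Proc. 20th IEEE Symp. on Logic in Computer Science*, 2005.

[GDE11] D. P. Guelev, C. Dima, and C. Enea. An alternating-time temporal logic with knowledge, perfect recall and past: axiomatisation and model-checking. *Journal of Applied Non-Classical Logics*, 21(1):93–131, 2011.

[GS09] V. Goranko and D. Shkatov. Tableau-based decision procedure for full coalitional multiagent temporal-epistemic logic of linear time. In *Proc. AAMAS*, 2009.

[Gue13] D. P. Guelev. Reducing validity in epistemic ATL to validity in epistemic CTL. In *Proc. 1st Workshop on Strategic Reasoning*, 2013. arXiv:1303.0794.

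[Har85] D. Harel. Recurring dominoes: making the highly undecidable highly understandable. *Annals of Discrete Mathematics*, 24, 1985.

[HMV04] J. Y. Halpern, R. van der Meyden, and M. Y. Vardi. Complete axiomatizations for reasoning about knowledge and time. *SIAM Journal on Computing*, 33(3), 2004. Numbering follows arXiv:cs/0208033.

[HV89] J. Y. Halpern and M. Y. Vardi. The complexity of reasoning about knowledge and time, I: lower bounds. *Journal of Computer and System Sciences*, 38(1):195–237, 1989.

[Mey94] R. van der Meyden. Axioms for knowledge and time in distributed systems with perfect recall. In *Proc. 9th IEEE Symp. on Logic in Computer Science*, pages 448–457, 1994.

[MW03] R. van der Meyden and K. Wong. Complete axiomatizations for reasoning about knowledge and branching time. *Studia Logica*, 75(1), 2003.

[Tri04] S. Tripakis. Undecidable problems of decentralized observation and control on regular languages. *Information Processing Letters*, 90(1), 2004.
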